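\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\sB}{\mathsf B}
\newcommand{\sL}{\mathsf L}
\newcommand{\se}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\oH}{\overline H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
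\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[HJB equations with reflection on continuum percolation clusters]{Hamilton--Jacobi--Bellman Equations with Reflection on Continuum Percolation Clusters: Homogenization and Its Breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove quenched homogenization of uniformly parabolic Hamilton--Jacobi--Bellman equations with Neumann or oblique conormal boundary conditions on the infinite cluster of a continuum percolation model. The problem was posed by Bazaes, Mielke and Mukherjee. The Hamiltonian is convex and grows like $|p|^\alpha$ with $\alpha>1$, and the point process is stationary and ergodic. The only geometric hypothesis is linear growth of a chemical distance in which the necks between overlapping balls are weighted according to $\alpha$. The convergence is locally uniform on the cluster, and the effective Hamiltonian is given by a variational formula.

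For the Poisson model at any supercritical intensity we find the exact range of validity: locally uniform homogenization holds for all such equations if and only if $d=2$ or $\alpha>\frac{2d+2}{d+2}$. In particular, reflected Brownian motion on the Poisson cluster satisfies a quenched large deviation principle. For $d\ge3$ and $\alpha<\frac d{d-1}$ we construct a convex coercive Hamiltonian, depending locally on the Poisson points, whose solutions do not converge even in measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
On the whole space, a viscous Hamilton--Jacobi equation with a convex superlinear Hamiltonian, mildly regular in $x$, homogenizes in every stationary ergodic medium \cite{LS05,KRV06,LS10,AT14}. The counterexamples of \cite{Z17,FFZ21,J26} all give up convexity. This paper asks what remains of the convex theory when the domain is a percolation cluster and the controlled diffusion is reflected at its boundary.

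The closest earlier work is that of Bazaes, Mielke and Mukherjee \cite{BMM22,BMM26}. They study a diffusion that slows down near the boundary of a continuum cluster and never reaches it, so that no boundary condition is needed. They obtain convergence in $L^p$ for Hamiltonians of superquadratic growth, assuming the FKG inequality and exponential bounds on the chemical distance. In the remark on boundary conditions in \cite[Section~2.1]{BMM22} they leave open the case of a uniformly elliptic diffusion with Neumann or oblique reflection. They name the control of the boundary local time as the obstacle.

Several neighbouring problems have been solved. First order equations with Neumann conditions on periodic perforated domains are treated in \cite{HI98,MN25}. Quenched large deviations for random walks on lattice clusters were proved in \cite{K12,M12,BMO18}. Reflected Brownian motion on a continuum cluster satisfies an annealed invariance principle \cite{T94,OS95}. It satisfies a quenched one under an isoperimetric hypothesis which excludes arbitrarily narrow necks \cite{T22}. We know of no earlier homogenization theorem for the nonlinear reflected problem on a percolation cluster.

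We show that the local time can be controlled on \emph{every} locally finite union of equal balls, with universal constants. The real obstruction lies in the narrow necks between balls that barely overlap. Whether they matter depends on the growth of the Hamiltonian, and they can destroy homogenization altogether.

\subsection{Outline of the result}
Let $\cC$ be the infinite cluster and $\nu$ its outer normal. We consider
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu_\eps=\frac\eps2\dv\big(a(\frac x\eps)\nabla u_\eps\big)+H\big(\frac x\eps,\nabla u_\eps\big)&\text{in }(0,\infty)\times\eps\cC,\\[2pt]
\frac12\,\nu\cdot a(\frac x\eps)\nabla u_\eps=g(\frac x\eps)&\text{on }(0,\infty)\times\partial(\eps\cC),\\[2pt]
u_\eps(0,\cdot)=f&\text{in }\eps\cC,
\end{cases}
\end{equation}
where $H$ is convex in $p$ and comparable to $|p|^\alpha$ for large $|p|$. The matrix $a$ need not be symmetric, so the reflection may be oblique. The datum $g$ is a reward per unit of boundary local time. In the basic model our results read as follows.

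\begin{theorem}\label{thm:intro}
Let $\cC$ be the infinite cluster of a supercritical Poisson Boolean model in $\R^d$, $d\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d=2$ or $\alpha>\frac{2d+2}{d+2}$, then almost surely $u_\eps$ converges locally uniformly to the solution of a deterministic equation $\partial_tu=\oH(\nabla u)$.
\item For all other pairs $(d,\alpha)$, locally uniform convergence fails already for $H(p)=|p|^\alpha$.
\item If $d\ge3$ and $\alpha<\frac d{d-1}$, convergence in measure fails for a Hamiltonian with a finite range of dependence.
\end{enumerate}
\end{theorem}

Part (i) is a special case of Theorem~\ref{thm:main}, which concerns general ergodic point processes.

\subsection{Continuum percolation and assumptions}
Let $(\Omega,\mathcal F,\P)$ be a standard probability space with a measurable, measure preserving action $(\tau_x)_{x\in\R^d}$. A field $F$ is \emph{stationary} if $F(x+y,\omega)=F(x,\tau_y\omega)$. We are given a stationary locally finite point process, and we put the open ball $\sB_c=B_{1/2}(c)$ around each of its points.

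\begin{enumerate}[label=\textbf{(P\arabic*)},series=P]
\item\label{P1} The action is ergodic. Almost surely the union of the balls has exactly one unbounded component $\cC$.
\end{enumerate}

Let $\cZ$ be the set of centres of the balls forming $\cC$, and let $c(x)$ be the centre nearest to $x\in\cC$. Two overlapping balls form a \emph{neck}. Its midpoint is $x_*=(c+c')/2$ and its radius is $\delta(c,c')=\frac12\sqrt{1-|c-c'|^2}$. The ball $B_\delta(x_*)$ contains $\sB_c\cap\sB_{c'}$, and its half facing $c$ lies in $\sB_c$.

Fix $\alpha>1$ and put $\alpha'=\alpha/(\alpha-1)$. Give each neck the weight
\begin{equation}\label{eq:weight}
\ell(c,c')=\int_{\delta(c,c')}^1s^{1-\beta}\,ds,\qquad \beta=\min(\alpha',d).
\end{equation}
Let $D$ be the resulting path metric on $\cZ$.

\begin{enumerate}[resume*=P]
\item\label{P2} There is a constant $\rho$ such that, almost surely,
\[
Y(c):=1+\sup_{c'\in\cZ}\big[D(c,c')-\rho|c-c'|\big]
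\]
is finite for every $c\in\cZ$, and $Y(c)=o(|c|)$ as $|c|\to\infty$.
\end{enumerate}

Up to the value of $\rho$, this says that $D(c,c')\le\rho|c-c'|+o(|c|+|c'|)$. We write $Y(x)=Y(c(x))$ for $x\in\cC$.

If $\alpha>2$, the weights are bounded above and below. Then \ref{P2} only asks that the ordinary chemical distance grow linearly, and the necks may be arbitrarily narrow. By the Borel--Cantelli lemma this follows from the exponential bound (P4)(a) of \cite{BMM22}. Almost sure statements under $\P$ also hold under the conditioned law $\P(\,\cdot\mid0\in\cC)$ used there.

\subsection{Assumptions on the HJB equation}
The fields $a$, $g$ and $H(\cdot,p)$ are stationary and measurable, and $\Lambda\ge1$ is a constant.

\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $a\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ for all $\xi\in\R^d$, and $|a|+|\nabla a|+|g|\le\Lambda$.
\end{enumerate}
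\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item\label{H1} $H(x,\cdot)$ is convex, and $\Lambda^{-1}|p|^\alpha-\Lambda\le H(x,p)\le\Lambda(1+|p|^\alpha)$.
\item\label{H2} $f:\R^d\to\R$ is uniformly continuous.
\end{enumerate}

Let $\cH$ be the space of functions lying in $H^1\cap L^\infty(\cC\cap B_R)$ for every $R$. A \emph{test function} is a nonnegative $\phi\in\cH$ with bounded support. It need not vanish on $\partial\cC$. Put
\[
\cA(w;\phi)=\int_\cC\Big(-\tfrac12a\nabla w\cdot\nabla\phi+H(x,\nabla w)\phi\Big)dx+\int_{\partial\cC}g\phi\,dS .
\]
We write $\cA w\le h$ if $\cA(w;\phi)\le\int_\cC h\phi$ for every test function. This is the weak form of
\[
\tfrac12\dv(a\nabla w)+H(x,\nabla w)\le h\ \text{ in }\cC,\qquad \tfrac12\nu\cdot a\nabla w\ge g\ \text{ on }\partial\cC .
\]
The map $w\mapsto\cA(w;\phi)$ is convex.

Let $L(x,\cdot)$ be the Legendre transform of $H(x,\cdot)$, and set
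\[
H_n(x,p)=\sup_{|q|\le n}\big[p\cdot q-L(x,q)\big].
\]
Then $H_n$ is convex and $n$-Lipschitz in $p$, and $-\Lambda\le H_n\uparrow H$. With $H_n$ in place of $H$, problem \eqref{eq:main} has a unique weak solution $u_\eps^n$, which increases with $n$ (see Section~\ref{sec:reflection}). We define
\[
u_\eps=\lim_{n\to\infty}u^n_\eps .
\]
This is the analytic description of the value function: $u_\eps^n$ corresponds to drifts bounded by $n$, and $u_\eps$ to all bounded drifts. The proofs do not use the stochastic representation. \emph{Locally uniform convergence} means convergence to zero of the essential supremum of the difference over $\eps\cC\cap B_R$, uniformly for $t\le R$, for every $R$.

\section{The main results and proof outline}

\subsection{Main results}
Let $\mathcal G(p)$ be the class of random functions $w\in\cH$ which have a stationary gradient and satisfy, almost surely,
\[
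\esssup_{x\in\cC\cap B_R}|w(x)-p\cdot x|=o(R)\qquad(R\to\infty).
\]
Define the effective Hamiltonian by
\begin{equation}\label{eq:Hbar}
\oH(p)=\inf\big\{\mu\in\R:\ \cA w\le\mu\text{ almost surely, for some }w\in\mathcal G(p)\big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \ref{P1}, \ref{P2}, \ref{A1} and \ref{H1}. Then $\oH$ is finite, convex and coercive, and the infimum in \eqref{eq:Hbar} is attained. Almost surely, for every $f$ satisfying \ref{H2}, $u_\eps$ converges locally uniformly to
\begin{equation}\label{eq:HL}
u_{\rm hom}(t,x)=\sup_{v\in\R^d}\big[f(x+tv)-t\,\mathcal I(v)\big],\qquad \mathcal I(v)=\sup_{p}\big[p\cdot v-\oH(p)\big].
\end{equation}
This is the viscosity solution of $\partial_tu=\oH(\nabla u)$ with $u(0,\cdot)=f$.
\end{theorem}

In the next three statements the points form a Poisson process of any supercritical intensity. Then \ref{P1} holds \cite{MR96}.

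\begin{theorem}\label{thm:poisson}
\textup{(a)} If $d=2$ or $\alpha>\frac{2d+2}{d+2}$, then \ref{P2} holds.

\textup{(b)} Let $d\ge3$ and $1<\alpha\le\frac{2d+2}{d+2}$. Take $a=\mathrm{Id}$, $g=0$, $H=|p|^\alpha$ and $f(x)=Px_1$, where $P$ is a large constant. Then almost surely $u_\eps$ does not converge locally uniformly to any continuous function.
\end{theorem}

\begin{cor}\label{cor:LDP}
Let $d\ge2$. Let $X$ be Brownian motion in $\cC$ with normal reflection and a bounded stationary drift $b$. Almost surely, for every starting point in $\cC$, the laws of $X_t/t$ satisfy the large deviation principle with speed $t$. The rate function is the function $\mathcal I$ in \eqref{eq:HL} for $a=\mathrm{Id}$, $g=0$ and $H=\frac12|p|^2+b\cdot p$. It is convex, finite and of quadratic growth.
\end{cor}

\begin{theorem}\label{thm:fail}
Let $d\ge3$ and $1<\alpha<\frac d{d-1}$. There are bounded stationary fields $\kappa\ge1$ and $V$, whose values at $x$ depend only on the Poisson points in $B_4(x)$, with the following property. For $a=\mathrm{Id}$, $g=0$, $f=0$ and $H=\kappa(x)|p|^\alpha+V(x)$, there is $\lambda>0$ such that almost surely
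\[
\liminf_{\eps\to0}\ \esssup_{\eps\cC\cap B_1}u_\eps(1,\cdot)\le0,\qquad
\limsup_{\eps\to0}\big|\{x\in\eps\cC\cap B_1:\ u_\eps(1,x)\ge\lambda\}\big|>0 .
\]
\end{theorem}

\begin{remark}[The exponents]
The following picture explains the thresholds. In $d\ge3$ a particle needs time $\delta^{2-d}$ to find a neck of radius $\delta$. For $\alpha<2$, forcing it through costs $\delta^{2-\alpha'}$. The weight \eqref{eq:weight} is the smaller of the two. The narrowest Poisson neck in a box of side $R$ has radius about $R^{-d/2}$, and its weight is $o(R)$ exactly when $\beta<2+2/d$. When $\alpha'>d$, the controller cannot even keep the particle away from a neck cheaply. This is used in Theorem~\ref{thm:fail}.\qed
\end{remark}

\begin{remark}[Scope]
If $a=\mathrm{Id}+k$ with $k$ antisymmetric, the interior operator is $\frac12\Delta$ plus a bounded drift, and the boundary derivative is taken along $\nu-k\nu$. In the plane this gives every constant reflection angle in $(-\pi/2,\pi/2)$. Oblique fields that are not conormals are not treated. We also do not decide whether convergence in $L^p$ holds in the Poisson model for $d\ge3$ and $\frac d{d-1}\le\alpha\le\frac{2d+2}{d+2}$.\qed
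\end{remark}

\subsection{Ingredients of the proof}

\noindent{\bf The approach of \cite{KRV06,BMM22}.} There the lower bound comes from stationary controls and the ergodic theorem for the environment seen from the particle. A min--max argument then produces a stationary gradient. Its potential, once shown to be sublinear, gives the upper bound. With reflection, this route would require invariant densities for controlled reflected diffusions in a domain with re-entrant edges.

\smallskip
\noindent{\bf The current method.} We keep the stationary gradients but obtain them directly from the solution.

The boundary is handled by one function, the squared distance to the nearest centre. It is semiconcave, and its outer normal derivative on $\partial\cC$ equals one. It plays the part of the auxiliary function used for local time in smooth domains \cite{LSz84}. It yields trace and Sobolev inequalities and barriers, with constants independent of the configuration.

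Time averages of the solution are supersolutions of a stationary problem. We bound their jump across a neck by combining a Morrey estimate, as in \cite{DP15}, with the truncation estimate of \cite{BG89}. This produces the metric $D$.

For the lower bound we average the solution over translations inside one fixed environment. This is a form of stochastic two-scale convergence \cite{ZP06}. Convexity shows that the average is admissible in \eqref{eq:Hbar}. Its sublinearity is built in, because the solution lies within $O(Y)$ of a Lipschitz function. The upper bound uses the perturbed test function method \cite{E89}. The barrier absorbs the error at the boundary.

For Theorem~\ref{thm:fail} we attach a rewarding ball to a penalizing ball through a very narrow neck. On short horizons the particle collects the reward. On long horizons it leaks through the neck and the reward is cancelled. A lacunary sequence of neck sizes makes the two regimes alternate.

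\smallskip
\noindent{\bf Roadmap of the article.} Sections~\ref{sec:reflection} and \ref{sec:apriori} contain the deterministic estimates. The lower and upper bounds are proved in Sections~\ref{sec:lower} and \ref{sec:upper}. Theorem~\ref{thm:poisson} is proved in Section~\ref{sec:poisson}, and Theorem~\ref{thm:fail} in Section~\ref{sec:fail}.

\section{Reflection on a Union of Balls}\label{sec:reflection}

Volume integrals are over $\cC$ unless another set is shown. Constants $C$ may change from line to line and do not depend on the configuration. We write $w_c$ for the mean of $w$ over $\sB_c$, and $\cA_n$ for the form $\cA$ with $H_n$ in place of $H$.

\subsection{Control of the boundary}

\begin{lemma}\label{lem:psi}
Let $\psi(x)=|x-c(x)|^2\in[0,\frac14]$. For every nonnegative $\phi\in W^{1,1}(\cC)$ with bounded support,
\begin{equation}\label{eq:psi}
\Lambda^{-1}\int_{\partial\cC}\phi\,dS\le\int a\nabla\psi\cdot\nabla\phi+C\int\phi .
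\end{equation}
Consequently, for every $\phi$ with bounded support,
\begin{equation}\label{eq:trace}
\int_{\partial\cC}|\phi|\,dS\le C\|\phi\|_{W^{1,1}(\cC)},\qquad \|\phi\|_{L^{2d/(d-1)}(\cC)}\le C\|\phi\|_{H^1(\cC)} .
\end{equation}
If $|\nabla F|+|D^2F|\le M$, then with $K=C(1+M)$,
\begin{equation}\label{eq:barrier}
\cA(F+K\psi)\le C(1+M)^\alpha,\qquad \cA_n(F-K\psi)\ge-C(1+M).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf V_c$ be the intersection of $\sB_c$ with the Voronoi cell of $c\in\cZ$. These convex sets partition $\cC$ up to a null set, and $\nabla\psi=2(x-c)$ on $\mathsf V_c$. Apply the divergence theorem to $\phi\,a\nabla\psi$ on each of them. There are three kinds of terms.

In the interior, $|\dv(a\nabla\psi)|\le C$. The spherical parts of the sets $\partial\mathsf V_c$ make up $\partial\cC$. On them $\nabla\psi=\nu$, so $\nu\cdot a\nabla\psi\ge\Lambda^{-1}$. On the flat face between $\mathsf V_c$ and $\mathsf V_{c'}$, the two boundary terms add up to $\phi$ times
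\[
\frac{2\,(c'-c)\cdot a\,(c'-c)}{|c'-c|}\ \ge0 .
\]
This proves \eqref{eq:psi}, and with it the trace inequality.

The extension of $\phi^2$ by zero has total variation at most $\int|\nabla\phi^2|+\int_{\partial\cC}\phi^2\le C\|\phi\|_{H^1}^2$. The Sobolev inequality for $BV(\R^d)$ gives the second part of \eqref{eq:trace}.

Finally, integration by parts gives $|\int a\nabla F\cdot\nabla\phi|\le CM(\int\phi+\int_{\partial\cC}\phi)$. If $K/(2\Lambda)\ge CM+\Lambda$, then \eqref{eq:psi} absorbs this boundary term and the one containing $g$. The volume terms are bounded using \ref{H1} and $H_n\ge-\Lambda$.
\end{proof}

\subsection{The solution}
We work in microscopic variables. The function $U(t,x)=\eps^{-1}u_\eps(\eps t,\eps x)$ is the solution for $\eps=1$ with datum $F=\eps^{-1}f(\eps\,\cdot)$. Define $U^n$ in the same way.

By \eqref{eq:trace}, the boundary term is a bounded functional on $H^1(\cC,e^{-|x|}dx)$. Since $H_n$ is Lipschitz, linear parabolic theory and Picard iteration give a unique weak solution $U^n$ in the corresponding energy space.

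Sub- and supersolutions in this space obey the comparison principle: test with the positive part of their difference times $e^{-|x|}$ and apply Gronwall's lemma. Hence $U^n$ increases with $n$. Moreover, changing the datum by at most $\eta$ changes $U^n$ by at most $\eta$.

Testing with $(U^n-\Psi)_+\one_O$ and letting $n\to\infty$ gives a local version, which we call \emph{local comparison}. Let $O\subset\cC$ be bounded and open, and let $\cA\Psi\le\partial_t\Psi$ in $O$. Suppose that $U\le\Psi$ in $O$ at the initial time, and at all times within a fixed distance of $\cC\setminus O$. Then $U\le\Psi$ in $O$.

\begin{lemma}\label{lem:time}
Let $|\nabla F|+|D^2F|\le M$. Then $|U(t)-U(s)|\le C(M)(1+|t-s|)$, and the same holds for $U^n$. For $s<t$, the average $w=\frac1{t-s}\int_s^tU(r)\,dr$ belongs to $\cH$ and satisfies
\begin{equation}\label{eq:avg}
\cA w\le\frac{U(t)-U(s)}{t-s}.
\end{equation}
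\end{lemma}

\begin{proof}
By \eqref{eq:barrier}, the functions $F\pm(K\psi+Ct)$ are a super- and a subsolution. Thus $|U^n(h)-F|\le C(1+h)$. Comparing $U^n(\cdot+h)$ with $U^n$ proves the first claim.

Let $w^n$ be the average of $U^n$. By Jensen's inequality, for $m\le n$,
\[
\cA_mw^n\le\frac{U^n(t)-U^n(s)}{t-s}.
\]
The functions $w^n$ are locally bounded, uniformly in $n$. Test with $(k-w^n)\chi^2$, where $\chi$ is a cutoff and $k$ is a local upper bound for all $w^n$. Since $H_m\ge-\Lambda$, \eqref{eq:trace} gives a local $L^2$ bound on $\nabla w^n$ that is uniform in $n$. Let $n\to\infty$ using weak lower semicontinuity. Then let $m\to\infty$ by monotone convergence.
\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

\subsection{Crossing a neck}
We use the classical bound on a ball:
\begin{equation}\label{eq:riesz}
|v(y)-v_c|\le C\int_{\sB_c}|x-y|^{1-d}|\nabla v(x)|\,dx\qquad\text{for a.e. }y\in\sB_c .
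\end{equation}

\begin{lemma}\label{lem:neck}
Let $w\in\cH$ satisfy $\cA w\le\mu$, where $\mu\ge1$. Then for all $y\in\R^d$, $r\le3$, $k\in\R$, $h>0$ and $c,c'\in\cZ$,
\begin{align}
\int_{\cC\cap B_r(y)}|\nabla w|^\alpha&\le C\mu\,r^{d-\alpha'},\label{eq:morrey}\\
\int_{\cC\cap B_1(y)\cap\{k<w<k+h\}}|\nabla w|^2&\le C\mu\,h,\label{eq:slab}\\
|w_c-w_{c'}|&\le C\mu^{\vartheta}D(c,c').\label{eq:lip}
\end{align}
Here $\vartheta=1/\alpha$ if $\alpha'\le d$, and $\vartheta=1$ otherwise. The estimate across a single neck uses the hypothesis only within distance $10$ of that neck.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff between $B_r(y)$ and $B_{2r}(y)$. Test with $\chi^{\alpha'}$ and use \eqref{eq:trace}:
\begin{equation}\label{eq:cacc}
\Lambda^{-1}\int|\nabla w|^\alpha\chi^{\alpha'}\le(\mu+C)\int\chi^{\alpha'}+C\int(1+|\nabla w|)\chi^{\alpha'-1}|\nabla\chi| .
\end{equation}
Young's inequality gives \eqref{eq:morrey}. By H\"older's inequality,
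\begin{equation}\label{eq:L1}
\int_{\cC\cap B_r(y)}|\nabla w|\le C\mu^{1/\alpha}r^{d+1-\alpha'} .
\end{equation}

Next take $r=1$ and test with $\chi\min\{1,(k+h-w)_+/h\}$. Differentiating the second factor produces the term
\[
\frac1{2h}\int_{\{k<w<k+h\}}\chi\,a\nabla w\cdot\nabla w .
\]
It is at most $C\mu$, by \eqref{eq:L1}, \eqref{eq:trace} and $H\ge-\Lambda$. This is \eqref{eq:slab}.

It suffices to prove \eqref{eq:lip} across one neck, with $\ell$ in place of $D$. Average \eqref{eq:riesz} over each of the two halves of $B_\delta(x_*)$. Compare the two halves by the Poincar\'e inequality on $B_\delta(x_*)$. This gives, for any $v$,
\begin{equation}\label{eq:neck}
|v_c-v_{c'}|\le C\int_{\sB_c\cup\sB_{c'}}(\delta+|x-x_*|)^{1-d}|\nabla v|\,dx .
\end{equation}

If $\alpha'\le d$, take $v=w$ and sum \eqref{eq:L1} over dyadic scales. The result is at most $C\mu^{1/\alpha}\int_\delta^1s^{1-\alpha'}ds=C\mu^{1/\alpha}\ell$.

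If $\alpha'>d$, put $J=|w_c-w_{c'}|$. Let $v$ be $w$ truncated to the interval with endpoints $w_c$ and $w_{c'}$. By the Poincar\'e inequality on each ball and \eqref{eq:L1}, $|v_c-v_{c'}|\ge J-C\mu$. By \eqref{eq:neck}, the Cauchy--Schwarz inequality and \eqref{eq:slab},
\[
|v_c-v_{c'}|\le C\Big(\int_\delta^1s^{1-d}ds\Big)^{1/2}(\mu J)^{1/2}=C(\ell\mu J)^{1/2}.
\]
Since $\ell\ge\frac12$, it follows that $J\le C\mu\ell$.
\end{proof}

\subsection{A large-scale Lipschitz bound}

\begin{prop}\label{prop:lip}
Assume \ref{P2}, and let $|\nabla F|+|D^2F|\le M$. There is a constant $A=A(d,\alpha,\Lambda,\rho,M)$ such that, for every $t\ge0$ and a.e.\ $x,y\in\cC$,
\begin{equation}\label{eq:glob}
|U(t,x)-U(t,y)|\le A|x-y|+AY(x).
\end{equation}
\end{prop}

\begin{proof}
Let $w=\int_t^{t+1}U(s)\,ds$. By Lemma~\ref{lem:time}, $\cA w\le C$ and $|U(s)-w|\le C$ for $s\in[t,t+1]$. Fix $c_0\in\cZ$. By \eqref{eq:lip} and \ref{P2},
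\begin{equation}\label{eq:centres}
|w_c-w_{c_0}|\le C_1\big(\rho|c-c_0|+Y(c_0)\big)\qquad(c\in\cZ).
\end{equation}
It is enough to prove
\begin{equation}\label{eq:goal}
|w(y)-w_{c_0}|\le A|y-c_0|+CY(c_0)\qquad\text{for a.e. }y\in\cC .
\end{equation}
Indeed, applying this at $x$ and at $y$ with $c_0=c(x)$ gives \eqref{eq:glob}, after increasing $A$.

If $\alpha>2$, then \eqref{eq:riesz} and \eqref{eq:L1} give $|w-w_c|\le C$ on $\sB_c$, and \eqref{eq:goal} follows.

Let $\alpha\le2$. Then $|H_n|\le C(1+|p|^2)$, uniformly in $n$. So for a large constant $\sigma$, both functions $z=e^{\pm\sigma U^n}$ satisfy
\[
\langle\partial_tz,\phi\rangle+\frac12\int a\nabla z\cdot\nabla\phi\le C\int z\phi+C\int_{\partial\cC}z\phi\le C\int\big(z\phi+|\nabla z|\phi+z|\nabla\phi|\big).
\]
Moser's local boundedness estimate for such subsolutions \cite{AS67} uses only Euclidean cutoffs and the Sobolev inequality \eqref{eq:trace}. It bounds $z^2$ on $[t+\frac12,t+1]\times(\cC\cap B_1(y))$ by $C$ times its integral over $[t,t+1]\times(\cC\cap B_2(y))$. Letting $n\to\infty$, we obtain
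\begin{equation}\label{eq:mean}
\esssup_{\cC\cap B_1(y)}e^{\pm2\sigma w}\le C\int_{\cC\cap B_2(y)}e^{\pm2\sigma w}\qquad(y\in\R^d).
\end{equation}
Integrating \eqref{eq:riesz} and using \eqref{eq:L1} also gives
\begin{equation}\label{eq:osc}
\int_{\cC\cap B_2(y)}|w(x)-w_{c(x)}|\,dx\le C .
\end{equation}

Take $A=C_1\rho+M+1$, and let $v$ be either of the functions $\pm(w-w_{c_0})$. Since $w-F$ is bounded, the number
\[
m=\esssup_{x\in\cC}\big(v(x)-A|x-c_0|\big)
\]
is finite. Choose $y$ such that the same supremum over $\cC\cap B_1(y)$ is at least $m-1$, and put $k=m+A|y-c_0|$. Then $v\le k+2A$ on $\cC\cap B_2(y)$, while $\esssup_{\cC\cap B_1(y)}v\ge k-A-1$.

By \eqref{eq:mean}, the integral of $e^{2\sigma(v-k)}$ over $\cC\cap B_2(y)$ is at least $C^{-1}$. The integrand is bounded, so $v\ge k-C$ on a subset of measure at least $C^{-1}$. By \eqref{eq:osc}, this subset contains a point $x$ with $|w(x)-w_{c(x)}|\le C$. Now \eqref{eq:centres} gives
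\[
m+A|y-c_0|=k\le C+C_1\big(\rho|y-c_0|+Y(c_0)\big).
\]
Hence $m\le CY(c_0)$, which is \eqref{eq:goal}.
\end{proof}

Suppose a function $w$ on $\cC$ satisfies the bound \eqref{eq:glob}. Its McShane-type extension
\begin{equation}\label{eq:mcshane}
W(y)=\essinf_{x\in\cC}\big[w(x)+A|x-y|+AY(x)\big]
\end{equation}
is $A$-Lipschitz on $\R^d$, and $0\le W-w\le AY$ on $\cC$.

By \ref{P2}, $\eps Y(\cdot/\eps)\to0$ locally uniformly. By the ergodic theorem, $\eps\cC$ becomes dense in every ball as $\eps\to0$. Lemma~\ref{lem:time}, Proposition~\ref{prop:lip} and the Arzel\`a--Ascoli theorem therefore give the following.

\begin{cor}\label{cor:compact}
Assume \ref{P1} and \ref{P2}. Almost surely, for every $f$ with bounded first and second derivatives, every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges locally uniformly. The limit $u$ is Lipschitz on $[0,\infty)\times\R^d$, and $u(0,\cdot)=f$.
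\end{cor}

\section{Lower Bound and Variational Analysis}\label{sec:lower}

In this section and the next we work under the hypotheses of Theorem~\ref{thm:main}.

\subsection{The effective Hamiltonian}

\begin{lemma}\label{lem:Hbar}
$\oH$ is convex, and $C^{-1}|p|^{1/\vartheta}-C\le\oH(p)\le C(1+|p|^\alpha)$.
\end{lemma}

\begin{proof}
Convexity follows from that of $\cA$. The function $p\cdot x+K\psi$ belongs to $\mathcal G(p)$, so \eqref{eq:barrier} gives the upper bound.

Let $w\in\mathcal G(p)$ satisfy $\cA w\le\mu$. Inequality \eqref{eq:cacc} holds for every real $\mu$. Taking $r=1$ and $y\in\cZ$ in it shows that $\mu\ge-C$. Now apply \eqref{eq:lip} to a fixed centre and to centres tending to infinity in the direction of $p$. By \ref{P2}, this gives $|p|\le C\rho\max(\mu,1)^\vartheta$.
\end{proof}

\subsection{Stationary supersolutions from a single environment}

\begin{prop}\label{prop:average}
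The following holds for almost every $\omega$. Let $A\in\mathbb N$ and $\eps_k\to0$. Let $w_k\in\cH$ satisfy
\[
|w_k(x)-w_k(y)|\le A|x-y|+AY(x),\qquad\cA w_k\le h_k,\qquad|h_k|\le A .
\]
Suppose that $\eps_kw_k(\cdot/\eps_k)\to\bar w$ and $h_k(\cdot/\eps_k)\to\bar h$ locally uniformly, with continuous limits. Let $\varphi\in C_c(\R^d)$ be a probability density, and put
\[
p=\int_{\R^d}\varphi\nabla\bar w,\qquad\mu=\int_{\R^d}\varphi\,\bar h .
\]
Then there is $w\in\mathcal G(p)$ with $\cA w\le\mu$ almost surely. In particular, $\oH(p)\le\mu$.
\end{prop}

\begin{proof}
\emph{Step 1: a random convex set.} Let $\cK(\omega)$ be the set of $\xi=(\xi_1,\xi_2,\xi_3)\in L^\infty(\R^d;\R^{d+2})$ with the following properties:
\begin{itemize}
\item $|\xi_1|\le A$, $0\le\xi_2\le A$ and $|\xi_3|\le A$;
\item $\xi_1=\nabla W$ for some function $W$ on $\R^d$;
\item the function $w=W-Y\xi_2$ on $\cC$ belongs to $\cH$, and $\cA w\le\xi_3$.
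\end{itemize}
We may assume that $A$ is large, so that $\cK(\omega)$ is nonempty by \eqref{eq:barrier}. The set is convex, and $\xi\in\cK(\omega)$ implies $\xi(z+\cdot)\in\cK(\tau_z\omega)$.

It is also weak-$*$ compact. Indeed, normalize $W(0)=0$. Then the functions $w$ are locally uniformly bounded, so \eqref{eq:slab} bounds them locally in $H^1$. The form $\cA(\cdot\,;\phi)$ is weakly lower semicontinuous.

The points lying on two of the spheres $\partial\sB_c$ form a set of zero capacity, and $\partial\cC$ is smooth elsewhere. So $\cA w\le\xi_3$ need only be checked on a fixed countable family of smooth test functions. Hence $\cK$ has a measurable graph. For $e\in C_c(\R^d;\R^{d+2})$, the support function
\[
\sigma_e(\omega)=\sup_{\xi\in\cK(\omega)}\int_{\R^d}e\cdot\xi
\]
is therefore a bounded random variable.

\smallskip
\emph{Step 2: the exceptional set.} Let $e$ range over a countable subset of $C_c$ that is dense in $L^1$. Let $G$ range over a countable algebra generating $\mathcal F$ modulo null sets. Put
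\[
\Phi_{G,e}(\omega)=\int_{\R^d}e(y)\one_G(\tau_{-y}\omega)\,dy .
\]
Choose a countable $\mathbb Q$-linear space $\mathcal S$ of bounded $\R^{d+2}$-valued random variables. We require it to be dense in $L^1(\P)$ and to contain the coordinate vectors and all $\Phi_{G,e}$.

For a bounded random variable $\Phi$, the ergodic theorem gives, almost surely,
\begin{equation}\label{eq:erg}
\eps^d\int_{\R^d}\varphi(\eps x)\Phi(\tau_x\omega)\,dx\to\E[\Phi]\int_{\R^d}\varphi\qquad\text{for all }\varphi\in C_c(\R^d).
\end{equation}
Fix $\omega$ for which this holds for $\Phi$ and $|\Phi|$ whenever $\Phi\in\mathcal S$, and for all the variables $\one_G\sigma_e$ with $A\in\mathbb N$. We also require \ref{P2} and the asymptotic density of $\eps\cC$.

\smallskip
\emph{Step 3: the limit.} Let $W_k$ be the extension \eqref{eq:mcshane} of $w_k$. Define
\[
\xi^k=\big(\nabla W_k,\ (W_k-w_k)/Y,\ h_k\big)\ \text{ on }\cC,\qquad
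\xi^k=\big(\nabla W_k,\ 0,\ \bar h(\eps_k\cdot)\big)\ \text{ off }\cC .
\]
Then $\xi^k\in\cK(\omega)$. Along a subsequence, the quantities
\[
I_k(\Phi)=\eps_k^d\int_{\R^d}\varphi(\eps_kx)\,\xi^k(x)\cdot\Phi(\tau_x\omega)\,dx
\]
converge for all $\Phi\in\mathcal S$. By \eqref{eq:erg}, the limit is at most $CA\,\E|\Phi|$ in absolute value. It therefore equals $\E[\xi\cdot\Phi]$ for some $\xi\in L^\infty(\P)$.

Since $\xi^k_3-\bar h(\eps_k\cdot)\to0$ uniformly on the support of $\varphi(\eps_k\cdot)$, we have $\xi_3=\mu$. Since $\eps_kW_k(\cdot/\eps_k)\to\bar w$ locally uniformly with bounded gradients, we have $\E[\xi_1]=p$.

Change variables and use the uniform continuity of $\varphi$. As $\xi^k(z+\cdot)\in\cK(\tau_z\omega)$,
\begin{align*}
I_k(\Phi_{G,e})&=\eps_k^d\int_{\R^d}\varphi(\eps_kz)\one_G(\tau_z\omega)\int_{\R^d}e(y)\cdot\xi^k(z+y)\,dy\,dz+o(1)\\
&\le\eps_k^d\int_{\R^d}\varphi(\eps_kz)\,(\one_G\sigma_e)(\tau_z\omega)\,dz+o(1).
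\end{align*}
In the limit this reads
\[
\E\Big[\one_G\int_{\R^d}e(y)\cdot\xi(\tau_y\,\cdot)\,dy\Big]\le\E[\one_G\sigma_e].
\]
This holds for all $G$ and $e$. By the Hahn--Banach theorem, the field $y\mapsto\xi(\tau_y\omega')$ belongs to $\cK(\omega')$ for almost every $\omega'$.

\smallskip
\emph{Step 4: sublinearity.} We have obtained $w=W-Y\xi_2$ with $\cA w\le\mu$. Its gradient is stationary. The function $W$ is Lipschitz, and $\nabla W$ is stationary with mean $p$. By \eqref{eq:erg} and the Arzel\`a--Ascoli theorem, $W(x)=p\cdot x+o(|x|)$ almost surely. Finally $0\le Y\xi_2\le AY=o(|x|)$. Thus $w\in\mathcal G(p)$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{prop}\label{prop:lower}
Almost surely, every limit $u$ in Corollary~\ref{cor:compact} is a viscosity supersolution of $\partial_tu=\oH(\nabla u)$.
\end{prop}

\begin{proof}
Fix $t\ge0$ and $\eta>0$. Let $w_k$ be the average of the $k$-th microscopic solution over the time interval $[t/\eps_k,(t+\eta)/\eps_k]$. Let $h_k$ be the right side of \eqref{eq:avg}. By Lemma~\ref{lem:time} and Proposition~\ref{prop:lip}, we may apply Proposition~\ref{prop:average} with
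\[
\bar w=\frac1\eta\int_t^{t+\eta}u(s,\cdot)\,ds,\qquad\bar h=\frac{u(t+\eta,\cdot)-u(t,\cdot)}\eta .
\]
Let $\varphi$ run through the translates of a mollifier $\varphi_\eta$. We find that the $C^1$ function
\[
u^\eta(t,x)=\frac1\eta\int_t^{t+\eta}\big(u(s,\cdot)*\varphi_\eta\big)(x)\,ds
\]
satisfies $\partial_tu^\eta\ge\oH(\nabla u^\eta)$ everywhere. As $\eta\to0$, $u^\eta\to u$ uniformly. Viscosity supersolutions are stable under uniform limits.
\end{proof}

\section{Upper Bound}\label{sec:upper}

\subsection{A perturbed test function}

\begin{prop}\label{prop:upper}
Almost surely, every limit $u$ in Corollary~\ref{cor:compact} is a viscosity subsolution of $\partial_tu=\oH(\nabla u)$.
\end{prop}

\begin{proof}
For all rational $p'$ and rational $\mu>\oH(p')$, fix $w\in\mathcal G(p')$ with $\cA w\le\mu$. We work on the event of full probability on which all these functions have their defining properties.

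Suppose that $\varphi$ is smooth and that $u-\varphi$ has a strict local maximum, equal to zero, at $(t_0,x_0)$ with $t_0>0$. Put $p=\nabla\varphi(t_0,x_0)$. Assume for contradiction that $\oH(p)<\mu<\partial_t\varphi(t_0,x_0)$ for a rational $\mu$.

Let $K$ and $C_p$ be the constant and the upper bound in \eqref{eq:barrier} for $M=|p|+3$. Choose $\eta\in(0,1)$ with
\[
(1-\eta)\mu+\eta C_p<\partial_t\varphi(t_0,x_0).
\]
By continuity of $\oH$, there is a rational $p'$ with $|p'-p|<\eta/2$ and $\oH(p')<\mu$. Let $w$ be the function fixed above for $(p',\mu)$. Choose a small cylinder $Q=(t_0-r,t_0]\times B_r(x_0)$ on which
\[
|\nabla\varphi-p'|\le\eta,\qquad\partial_t\varphi>(1-\eta)\mu+\eta C_p ,
\]
and such that $u\le\varphi-2m$ near its parabolic boundary, for some $m>0$.

On $Q/\eps$ define
\[
F_\eps(t,x)=\frac{\varphi(\eps t,\eps x)-(1-\eta)\,p'\cdot\eps x}{\eta\eps},\qquad
\Psi_\eps=(1-\eta)\,w+\eta\,(F_\eps+K\psi).
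\]
Then $|\nabla F_\eps|\le|p|+2$, and $|D^2F_\eps|\le1$ for small $\eps$. By convexity and \eqref{eq:barrier},
\[
\cA\Psi_\eps\le(1-\eta)\mu+\eta C_p\le\partial_t\Psi_\eps\qquad\text{in }Q/\eps .
\]
Since $w\in\mathcal G(p')$, the functions $\eps\Psi_\eps(\cdot/\eps,\cdot/\eps)$ converge uniformly to $\varphi$. So along the subsequence, $U\le\Psi_\eps-m/\eps$ near the parabolic boundary for small $\eps$. By local comparison this holds throughout $Q/\eps$. In the limit $u(t_0,x_0)\le\varphi(t_0,x_0)-m$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
A uniformly continuous $f$ is a uniform limit of functions with bounded first and second derivatives. Both $u_\eps$ and $u_{\rm hom}$ are contractions in $f$ for the supremum norm. So we may assume that $f$ has these bounds.

By Propositions~\ref{prop:lower} and \ref{prop:upper}, every subsequential limit is a Lipschitz viscosity solution with datum $f$. For convex $\oH$ this solution is unique and is given by \eqref{eq:HL} \cite{BE84}. With Corollary~\ref{cor:compact} this proves the convergence. The exceptional set does not depend on $f$.

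For $f(x)=p\cdot x$ the limit is $p\cdot x+t\oH(p)$. Applying Proposition~\ref{prop:average} as in the proof of Proposition~\ref{prop:lower} gives $w\in\mathcal G(p)$ with $\cA w\le\oH(p)$. So the infimum is attained. The other properties of $\oH$ are in Lemma~\ref{lem:Hbar}.\qed

\subsection{Proof of Corollary \ref{cor:LDP}}
Here $\alpha=2$, so \ref{P2} holds by Theorem~\ref{thm:poisson}(a), which is proved below. Let $P_t$ be the semigroup of $X$. Let $F$ be bounded with $|\nabla F|+|D^2F|\le M$, and put $\widehat U(t)=\log P_te^F$. We claim that
\[
\widehat U-C(M)\le U\le\widehat U .
\]
The function $\widehat U$ is a bounded weak solution for $H=\frac12|p|^2+b\cdot p$. It is thus a supersolution for each $H_n$, which gives the upper bound.

For the lower bound, let $\widetilde U(t)=\int_t^{t+1}U(s)\,ds$. By Lemma~\ref{lem:time}, it is Lipschitz in time, stays within $C$ of $U$, and satisfies $\cA\widetilde U\le\partial_t\widetilde U$. So $e^{\widetilde U}$ is a supersolution of the linear equation, and $e^{\widetilde U(t)}\ge P_te^{F-C}$. This proves the claim.

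Take $F=tf(\cdot/t)$, with $f$ bounded and having bounded first and second derivatives. Theorem~\ref{thm:main} and the continuity of $\widehat U$ inside $\cC$ give, for every $x\in\cC$,
\[
\lim_{t\to\infty}\frac1t\log E_x\big[e^{tf(X_t/t)}\big]=\sup_v\,[f(v)-\mathcal I(v)] .
\]
By uniform approximation this holds for all bounded Lipschitz $f$. Since $\alpha'=2\le d$, Lemma~\ref{lem:Hbar} shows that $\mathcal I$ is finite and grows quadratically. A Laplace principle for bounded Lipschitz functions, with a rate function having compact level sets, implies the large deviation principle \cite[Section~1.2]{DE97}.\qed

\section{The Poisson Cluster: Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

\subsection{Renormalization}
We use a block construction of the kind introduced in \cite{AP96}. For $z\in\Z^d$ let $Q_z^k=\sL z+[-k\sL,k\sL]^d$. Join two Poisson points if their balls overlap. Call $z$ \emph{good} if the following hold.
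\begin{itemize}
\item The graph on the points in $Q_z^5$ has exactly one component $S_z$ of diameter at least $\sL$, and $S_z$ meets $Q^1_z$.
\item The cube $Q_z^5$ contains at most $N$ points, and all necks between them have radius at least $1/N$.
\end{itemize}
At any supercritical intensity, the probability of the first condition tends to one as $\sL\to\infty$ \cite{PP96}. For fixed $\sL$, that of the second tends to one as $N\to\infty$.

Sites are adjacent if their $\ell^\infty$ distance is one. We use the following standard facts about finitely dependent site percolation with density close to one. They come from a Peierls argument and the connectivity of boundaries \cite{DP96,Ti13}.
\begin{itemize}
\item There is a unique infinite cluster $\mathbb G$ of good sites.
\item The components of $\Z^d\setminus\mathbb G$, called \emph{holes}, are finite, and their diameters have exponential tails.
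\item The sites outside a hole and adjacent to it form a connected subset of $\mathbb G$.
\end{itemize}
Fix $\sL$ and $N$ so large that these apply.

If $z$ and $z'$ are good and adjacent, the uniqueness condition forces $S_z\cap S_{z'}\ne\emptyset$. Hence $S_z\subset\cZ$ for $z\in\mathbb G$. Likewise $\cZ\cap Q^3_z\subset S_z$ for good $z$.

For each $z\in\Z^d$ choose an \emph{anchor} $c_z\in S_{z'}$, where $z'$ is a site of $\mathbb G$ nearest to $z$ in $\ell^\infty$. Make these choices in a translation covariant way.

\begin{lemma}\label{lem:renorm}
For every $\alpha>1$ there is a constant $\rho$ such that, almost surely, $|c_z-\sL z|=o(|z|)$ and
\begin{equation}\label{eq:anchor}
D(c_z,c_{z'})\le\rho|z-z'|+o(|z|+|z'|).
\end{equation}
If $\beta<2+2/d$, then also $\max_{c\in\cZ\cap Q_z^1}D(c,c_z)=o(|z|)$.
\end{lemma}

\begin{proof}
Let $r(z)$ be $2$ plus the largest diameter of a hole containing $z$ or adjacent to it, with $r(z)=2$ if there is none. It has exponential tails, and $|c_z-\sL z|\le Cr(z)$.

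Following the boundary of a hole, we can join $c_z$ to the anchor of any adjacent site by at most $Cr(z)^d$ necks of radius at least $1/N$. So these anchors are at $D$-distance at most $Cr(z)^d$. Fix $s>d$. Apply the discrete Morrey inequality to $z\mapsto D(c_{z'},c_z)$. For any lattice cube $Q$ of side $m$ containing $z$ and $z'$, it gives
\[
D(c_z,c_{z'})\le Cm\Big(|Q|^{-1}\sum_{y\in Q}r(y)^{ds}\Big)^{1/s}.
\]
Fix $\eta>0$. By the ergodic theorem, for large $R$ the average on the right is bounded by a constant independent of $\eta$, simultaneously for all cubes in $B_{CR}$ of side at least $\eta R$. Taking $m\approx|z-z'|+\eta R$ proves \eqref{eq:anchor}.

Now let $c\in\cZ\cap Q^1_z$. An infinite chain of balls starting at $c$ meets $S_{z'}$ for some $z'\in\mathbb G$ equal to $z$ or on the boundary of the hole containing $z$. It does so before leaving $B_{Cr(z)}(\sL z)$. Hence $D(c,c_z)\le\Theta_{r(z)}(z)$, where $\Theta_k(z)$ is the sum of the weights of all necks in $B_{Ck}(\sL z)$.

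For a given centre, the set of positions of a second centre that produce a neck of radius at most $\delta$ has volume of order $\delta^2$. If $\beta<2+2/d$, choose $s>d$ with $(\beta-2)s<2$. Then the weights have a finite $s$-th moment, and the Mecke formula gives $\|\Theta_k\|_{L^s}\le Ck^d$. By H\"older's inequality and the exponential tail of $r$, we get $\Theta_{r(0)}(0)\in L^d$. The Borel--Cantelli lemma now gives $\Theta_{r(z)}(z)=o(|z|)$. The same argument gives $r(z)=o(|z|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}\textup{(a)}]
The inequality $\min(\alpha',d)<2+2/d$ holds exactly when $d=2$ or $\alpha>\frac{2d+2}{d+2}$. In that case Lemma~\ref{lem:renorm} gives $D(c,c')\le\rho'|c-c'|+o(|c|+|c'|)$ for a constant $\rho'$. This is \ref{P2}.
\end{proof}

\subsection{Pendant pairs}
Consider an ordered pair of Poisson points $(c_1,c_2)$ with $0.9<|c_2-c_1|<1$, and put $\se=(c_2-c_1)/|c_2-c_1|$. Call the pair \emph{pendant} if $\se\cdot e_1>0.99$ and no third ball meets $\sB_{c_2}$ or $\sB_{c_1}\cap\{(x-c_1)\cdot\se>-\frac14\}$. Distinct pendant pairs have no point in common.

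\begin{lemma}\label{lem:pendant}
\textup{(a)} Let $Q$ be a closed cube not containing $0$, and let $\theta>0$. Almost surely, for arbitrarily large $R$, there is a pendant pair in $\cZ$ with $c_1\in RQ$ and $\delta(c_1,c_2)^2\le\theta R^{-d}$.

\textup{(b)} Let $\delta_j\to0$ and $R_j^d\delta_j^2\ge j$. Almost surely, for all large $j$, there is a pendant pair in $\cZ$ with neck radius in $(\delta_j/2,\delta_j]$ and $D(c_0,c_1)\le CR_j$. Here $c_0$ is the anchor of the origin.
\end{lemma}

\begin{proof}
Write the Poisson process as the union of independent Poisson processes $\omega'$ and $\omega''$, with $\omega'$ supercritical. Call a centre $c$ of the infinite cluster of $\omega'$ a \emph{tip} if every other $y\in\omega'\cap B_3(c)$ satisfies $(y-c)\cdot e_1<-0.85$.

Tips have positive intensity. To see this, resample $\omega'$ in a large box met by the infinite cluster. Fill the outer layer of the box densely, attach a straight chain pointing in direction $e_1$, and leave the rest empty.

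For large $K$, the tips within $D$-distance $K$ of the anchor of their block still have positive intensity. Here $D$ and the anchors are those of $\omega'$. By the ergodic theorem, for large $R$ the cube $RQ$ contains at least $C^{-1}R^d$ such tips at mutual distances at least $6$.

Condition on $\omega'$. A tip $c$ becomes the first point of a pendant pair with neck radius in $(\delta/2,\delta]$ if $\omega''\cap B_3(c)$ consists of one suitably placed point. For small $\delta$ this has probability at least $C^{-1}\delta^2$. These events are independent for the chosen tips. So the conditional probability that none occurs is at most $\exp(-C^{-1}R^d\delta^2)$.

For (a), take $\delta^2=\theta R^{-d}$ along a geometric sequence of $R$ for which the cubes $RQ$ are far apart, and apply the second Borel--Cantelli lemma. For (b), apply the first Borel--Cantelli lemma and \eqref{eq:anchor} for $\omega'$. Adding points can only decrease $D$.
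\end{proof}

\subsection{Proof of Theorem \ref{thm:poisson}(b)}
Suppose that $u_\eps$ converges locally uniformly to a continuous function $u$. Since $f$ is linear, the microscopic datum is $f$ itself. Lemma~\ref{lem:time} gives $|U(t)-f|\le C_P(1+t)$.

\smallskip
\emph{Step 1: a barrier in a pendant ball.} Let $(c_1,c_2)$ be pendant with a small neck radius $\delta$, and put $x_0=c_2-\se/2$. On $\sB_{c_2}$ let $r=|x-x_0|$ and $s=(x-x_0)\cdot\se\in(0,1)$. With $\gamma=2/d$, define
\[
v=r^{-\gamma}(1-s)+K|x-c_2|^2\ \ge0 .
\]
On the sphere $r^2=s$, and a direct computation gives
\[
\partial_\nu\big(r^{-\gamma}(1-s)\big)=r^{-\gamma}\big(1-2s-\gamma(1-s)\big).
\]
This is nonnegative for small $r$, because $\gamma<1$. So $\partial_\nu v\ge0$ on the sphere if $K$ is large.

Since $\gamma<d-2$, we have $\Delta v\le-C^{-1}r^{-\gamma-2}+C$. Also $|\nabla v|\le Cr^{-\gamma-1}$. The hypothesis $\alpha\le\frac{2d+2}{d+2}$ is exactly the inequality $(\gamma+1)\alpha\le\gamma+2$. Hence, for all small $\eta>0$,
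\[
\tfrac12\Delta(\eta v)+|\nabla(\eta v)|^\alpha\le C\eta .
\]

The set $O=\sB_{c_2}\cap\{r>2\delta\}$ meets no other ball. Suppose that $\delta^2\le\theta\eps^d$. On $O\cap\{r<3\delta\}$ we then have
\[
\eta v\ge C^{-1}\eta\,\theta^{-1/d}\eps^{-1}\ge C_P\,\eps^{-1},
\]
provided that $\theta=\theta(\eta,P)$ is small. Local comparison gives
\[
U(t,x)\le f(x_0)+P+C_P+\eta v(x)+C\eta t\qquad(x\in O,\ t\le1/\eps).
\]
So $u_\eps(1,\cdot)\le f+C\eta+o(1)$ on the far half of $\eps\sB_{c_2}$.

Apply Lemma~\ref{lem:pendant}(a) with $R=1/\eps$, for all rational cubes and rational $\eta$. By the assumed convergence and the continuity of $u$, we obtain $u(1,\cdot)\le f$ everywhere.

\smallskip
\emph{Step 2: the contradiction.} Let $w$ be the average of $U$ over $[0,1/\eps]$. Fix $R$. By Step~1 and \eqref{eq:avg}, $\cA w\le1$ in $B_{R/\eps}$ for small $\eps$.

Every neck has weight at least $\frac12$. So by \eqref{eq:anchor}, near-optimal chains between anchors in $B_{R/\eps}$ stay in $B_{CR/\eps}$. The local form of \eqref{eq:lip} and \eqref{eq:anchor} now show that $\int_0^1u(t,\cdot)\,dt$ is Lipschitz on $\R^d$, with a constant $C_0$ that does not depend on $P$. But this function differs from $Px_1$ by a bounded amount. This is impossible if $P>C_0$.\qed

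\section{Breakdown of Homogenization: Proof of Theorem \ref{thm:fail}}\label{sec:fail}

\subsection{A solution in a pendant pair}
Let $(c_1,c_2)$ be pendant with neck radius $\delta<\frac1{20}$. Put
\[
\mathcal D=\sB_{c_1}\cup\sB_{c_2},\qquad s=(x-c_1)\cdot\se,\qquad E_i=B_{1/16}(c_i).
\]
Call $\mathcal D\cap\{s>-\frac18\}$ the \emph{working part} of the pair.

\begin{lemma}\label{lem:gadget}
Let $d\ge3$ and $1<\alpha<\frac d{d-1}$. There is $\lambda_0>0$ such that, for every $\delta<\frac1{20}$, there exist $w\in H^1\cap L^\infty(\mathcal D)$ and $V$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\frac12\Delta w+|\nabla w|^\alpha+V=0$ weakly in $\mathcal D$, with zero Neumann data.
\item Both $w$ and $V$ vanish on $\{s\le-\frac18\}$, and $V=0$ on $\sB_{c_1}\cap\{s>\frac14\}$.
\item $|V|\le1$ and $\int_{\sB_{c_1}}V\ge\lambda_0$.
\end{enumerate}
The norm $\|w\|_\infty$ is bounded as long as $\delta$ is bounded away from zero.
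\end{lemma}

\begin{proof}
For bounded $F$, let $v=\mathcal NF$ solve the Neumann problem
\[
-\tfrac12\Delta v=F-\frac{\one_{E_2}}{|E_2|}\int_{\mathcal D}F\quad\text{in }\mathcal D,\qquad v_{c_1}=0 .
\]
Testing with truncations gives $\int_{\{k<v<k+h\}}|\nabla v|^2\le Ch\|F\|_1$ for all $k$ and $h$.

We now run the argument of \cite{BG89} on each of the two balls separately. Let $\|F\|_1=1$, and let $m$ be a median of $v$ on the ball. The Sobolev inequality for truncations gives $|\{|v-m|>h\}|\le Ch^{-d/(d-2)}$. Hence
\[
|\{|\nabla v|>t\}|\le\inf_{h>0}C\big(h^{-d/(d-2)}+ht^{-2}\big)\le Ct^{-d/(d-1)} .
\]
So $\mathcal N$ extends to $L^1(\mathcal D)$, and
\begin{equation}\label{eq:BG}
\|\nabla\mathcal NF\|_{L^q(\mathcal D)}\le C_q\|F\|_{L^1(\mathcal D)}\qquad\Big(q<\frac d{d-1}\Big),
\end{equation}
with $C_q$ \emph{independent of $\delta$}.

Take $q=\alpha$. For small $\eta$, the map $v\mapsto\mathcal N(\eta\one_{E_1}+|\nabla v|^\alpha)$ is a contraction of the set $\{v_{c_1}=0,\ \|\nabla v\|_\alpha\le C\eta\}$. Its fixed point $w_0$ satisfies
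\[
\tfrac12\Delta w_0+|\nabla w_0|^\alpha=-\eta\one_{E_1}+m_0\one_{E_2},\qquad0\le m_0\le C\eta .
\]

By \eqref{eq:BG}, $\|\nabla w_0\|_q\le C\eta$ for some $q>\alpha$. Since $q>d(\alpha-1)$, the bootstrap $\frac1q\mapsto\frac\alpha q-\frac1d$ improves the exponent at every step. Local $W^{2,r}$ estimates, up to the smooth part of the boundary, therefore give
\begin{equation}\label{eq:door}
|w_0|+|\nabla w_0|\le C\eta\quad\text{on }\sB_{c_1}\cap\{s\le\tfrac14\},
\end{equation}
uniformly in $\delta$.

For fixed $\delta$, the set $\mathcal D$ is a Lipschitz domain. The operator $\nabla\mathcal N$ maps $L^1$ to weak $L^{d/(d-1)}$, and $L^{2d/(d+2)}$ to $L^2$. By interpolation, the same bootstrap gives $w_0\in H^1(\mathcal D)$. Now write $|\nabla w_0|^\alpha=b\cdot\nabla w_0$, where $|b|=|\nabla w_0|^{\alpha-1}$ lies in $L^{2/(\alpha-1)}$. As $2/(\alpha-1)>d$, De Giorgi's estimate shows that $w_0$ is bounded. All these bounds are locally uniform in $\delta>0$.

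Fix a smooth, axially symmetric cutoff $\chi$ with $\partial_\nu\chi=0$, such that $\chi=0$ on $\{s\le-\frac18\}$ and $\chi=1$ on $\{s\ge-\frac1{16}\}$. Put
\[
w=\chi w_0,\qquad V=-\tfrac12\Delta w-|\nabla w|^\alpha .
\]
Then (i) and (ii) hold, and $|V|\le C\eta$ by \eqref{eq:door}.

The function $w-w_0$ is supported in $\{s\le-\frac1{16}\}$ and has zero Neumann data. So its Laplacian has integral zero. By \eqref{eq:door},
\[
\int_{\sB_{c_1}}V\ge\eta|E_1|-C\eta^\alpha .
\]
Fixing $\eta$ small proves (iii).
\end{proof}

\subsection{The coefficients}
We choose a sequence $\delta_j\downarrow0$, starting from $\delta_1=1/25$. A pendant pair has \emph{type $j$} if its neck radius lies in $(\delta_j/2,\delta_j]$.

Given $\delta_1,\dots,\delta_j$, let $C_j$ bound $\|w\|_\infty$ in Lemma~\ref{lem:gadget} for all types up to $j$. Put $T_j'=j(1+C_j)$. Choose $\delta_{j+1}\le\delta_j/4$ so small that, with probability at least $1-2^{-j}$, the ball of radius $T_j'^2+5$ about the origin contains no neck of radius at most $\delta_{j+1}$.

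On the working part of each pendant pair that has a type, let $\kappa=1$ and let $V$ be as in Lemma~\ref{lem:gadget}. Elsewhere let $\kappa=\kappa_0$ and $V=0$, where $\kappa_0\ge1$ is fixed below. The working parts are disjoint, and these fields are stationary and local. Since $f=0$ and $|V|\le1$, we have $|U(t)|\le t$.

Let $w^*$ equal $w$ on each working part and zero elsewhere. Its gradient vanishes wherever $\kappa\neq1$. Therefore $w^*\in\cH$ and $\cA w^*\le0$.

\subsection{Long horizons}
By the Borel--Cantelli lemma, almost surely $|w^*|\le C_j$ on $O=\cC\cap B_{T_j'^2}$ for all large $j$. For $\theta\in(0,1)$ put
\[
\Psi=(1-\theta)(w^*+C_j)+\theta\big(\sqrt{1+|x|^2}+K\psi\big)+C\theta t .
\]
By convexity and \eqref{eq:barrier}, $\cA\Psi\le\partial_t\Psi$ for suitable constants $K$ and $C$. Also $\Psi\ge\theta|x|$ on $O$. For large $j$, this exceeds $T_j'$ near the sphere $|x|=T_j'^2$.

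Local comparison gives $U(T'_j)\le\Psi(T'_j)$ on $O$. With $\eps=1/T_j'$, this yields
\[
u_\eps(1,\cdot)\le\frac2j+C\theta\qquad\text{on }\eps\cC\cap B_1 .
\]
Since $\theta$ is arbitrary, the first assertion of the theorem follows.

\subsection{Short horizons}
Put $R_j=\delta_j^{-5/6}$ and $T=T_j=\delta_j^{-11/12}$. Since $d\ge3$,
\[
R_j^d\delta_j^2\ge\delta_j^{-1/2}\ge j,\qquad R_j/T_j\to0,\qquad T_j\delta_j^{d-2}\to0 .
\]
By Lemma~\ref{lem:pendant}(b), for large $j$ there is a pair $(c_1,c_2)$ of type $j$ in $\cZ$ with $D(c_0,c_1)\le CR_j$.

We use a test function that lives on $\sB_{c_1}$. Let $\chi_1$ increase from $0$ on $\{s\le-\frac14\}$ to $1$ on $\{s\ge-\frac18\}$. Let $\chi_2$ vanish on $B_{2\delta_j}(x_*)$ and equal $1$ outside $B_{4\delta_j}(x_*)$, with $|\nabla\chi_2|\le C/\delta_j$. Put $\phi=\chi_1^{\alpha'}\chi_2$ on $\sB_{c_1}$, and $\phi=0$ elsewhere. This is a test function on $\cC$, and it equals one on the part of $\sB_{c_1}$ where $V\ne0$.

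Let $\bar w$ be the average of $U$ over $[0,T]$. By \eqref{eq:avg},
\[
\frac1T\int U(T)\phi\ \ge\ \int\Big(-\tfrac12\nabla\bar w\cdot\nabla\phi+\kappa|\nabla\bar w|^\alpha\phi\Big)+\lambda_0 .
\]
Where $\chi_1$ varies we have $\kappa=\kappa_0$. By Young's inequality, this region contributes at least $-C\kappa_0^{-1/(\alpha-1)}$, with $C$ independent of $\kappa_0$. Fix $\kappa_0$ so large that this is at least $-\lambda_0/4$.

For the region where $\chi_2$ varies, note that $|\bar w|\le T$ and $\cA\bar w\le1$. So \eqref{eq:slab} gives $\int_{\sB_{c_1}}|\nabla\bar w|^2\le CT$. This region therefore contributes at least
\[
-C\,T^{1/2}\|\nabla\chi_2\|_2\ \ge\ -C\big(T\delta_j^{d-2}\big)^{1/2},
\]
which tends to zero. Thus $\int U(T)\phi\ge\lambda_0T/2$ for large $j$.

Now let $w=\int_T^{T+1}U(t)\,dt$. By Lemma~\ref{lem:time}, $\cA w\le C$ and $|w-U(T)|\le C$. By \eqref{eq:L1} and the Poincar\'e inequality, $\int_{\sB_c}|w-w_c|\le C$ for every $c\in\cZ$. Hence $w_{c_1}\ge3\lambda T$ for large $j$, with a constant $\lambda>0$.

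By \eqref{eq:lip} and \eqref{eq:anchor}, there is a small constant $r>0$ such that
\[
w_{c_z}\ \ge\ 3\lambda T-C\big(R_j+\rho|z|\big)-o(T)\ \ge\ 2\lambda T\qquad\text{for }|z|\le rT .
\]
So $U(T)\ge\lambda T$ on at least half of each of the balls $\sB_{c_z}$ with $|z|\le rT$. Those with $z\in\mathbb G$ have bounded overlap, and $\mathbb G$ has positive density. For small $r$ they lie in $B_T$. With $\eps=1/T_j$, this proves the second assertion of the theorem.\qed

\end{document}
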